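\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,vmargin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Zn}{\Z/n\Z}
\newcommand{\Znx}{(\Z/n\Z)^\times}
\newcommand{\Sn}{\mathfrak{S}_n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A Short Proof of the Isotypic Factorization\\ of the Zeta Functions of Dwork Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

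\begin{document}
\maketitle

\begin{abstract}
Goutet decomposed the primitive cohomology of the hypersurface $x_1^n+\dots+x_n^n=n\psi x_1\cdots x_n$ under its diagonal and permutation symmetries, and deduced a factorization of its zeta function. We give a short proof of this theorem. The simple constituents, their multiplicities and their rational forms are all obtained by restricting monomials to $n$ finite sets.
\end{abstract}

\section{Introduction}\label{s:intro}

Fix an integer $n\ge3$, a finite field $\Fq$ of characteristic $p$ with $q\equiv1 \pmod n$, and $\psi\in\Fq$ with $\psi^n\ne1$. The equation
\[x_1^n+\dots+x_n^n-n\psi x_1\cdots x_n=0\]
defines a smooth hypersurface $X_\psi\subset\PP^{n-1}_{\Fq}$, with zeta function
$Z(t)=\exp\bigl(\sum_{r\ge1}\#X_\psi(\mathbb F_{q^r})\,t^r/r\bigr)$.
For a prime $\ell\neq p$, write $H=H^{n-2}_{\mathrm{et}}(\overline X_\psi,\Ql)^{\mathrm{prim}}$, where $\overline X_\psi=X_\psi\otimes\overline{\mathbb F}_q$.

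Let $\mu\subset\C$ be the group of $n$th roots of unity, $\rho$ a generator of $\mu$, and $K=\Q(\mu)$. For $k\in\Znx$, let $\theta_k$ be the automorphism $\rho\mapsto\rho^k$ of $K$. We identify $\mu$ with $\mu_n(\Fq)$ through a ring homomorphism $\Z[\mu]\to\Fq$, chosen independently of $\ell$. Put
\begin{align*}
A&=\{\zeta\in\mu^n\mid \zeta_1\cdots\zeta_n=1\}/\text{diagonal},\\
B&=\{b\in(\Zn)^n\mid b_1+\dots+b_n=0\},\qquad \hat A=B/\text{diagonal}.
\end{align*}
The class $a=[b]$ is viewed as the character $\zeta\mapsto\prod\zeta_i^{b_i}$, which makes $\hat A$ the dual of $A$. The group $G=A\rtimes\Sn$ acts on the right on $\PP^{n-1}$, by $x^\zeta=(\zeta_ix_i)_i$ and $x^\sigma=(x_{\sigma(i)})_i$. It preserves $X_\psi$, so it acts on the left on $H$. We write ${}^\sigma b=(b_{\sigma^{-1}(i)})_i$ and $b+j=(b_i+j)_i$.

To $a=[b]\in\hat A$ we attach the following data, which depend only on the orbit of $a$ under $\Znx\times\Sn$:
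\begin{itemize}
\item $\gamma_a$, the cardinality of the orbit $\Sn b$;
\item $d_a$, the order of the subgroup $\{j\mid b+j\in\Sn b\}$ of $\Zn$;
\item $m_a=n-\#\{b_1,\dots,b_n\}$ and $m'_a=m_a/d_a$;
\item $U_a=\{k\in\Znx\mid ka\in\Sn a\}$, and the subfield $D_a$ of $K$ fixed by the $\theta_k$, $k\in U_a$;
\item $C_a=\{1,\rho,\dots,\rho^{d_a-1}\}$, which $c\mapsto c^{n/d_a}$ maps bijectively onto the $d_a$th roots of unity.
\end{itemize}
Let $I$ be the set of pairs $(a,c)$, where $a$ runs over representatives of these orbits and $c\in C_a$.

Our purpose is to reprove the main theorem of Goutet \cite[\S\S5--6]{Goutet}, which has two parts. The first (Theorem~\ref{t:isotypic}) is an isotypic decomposition
\[H\simeq\bigoplus_{(a,c)\in I}W_{a,c}\otimes_{D_a}V_{a,c}.\]
Here $W_{a,c}$ is an explicit simple $\Q[G]$-module, independent of $\ell$, with endomorphism field $D_a$, and $V_{a,c}$ is free of rank $m'_a$ over $D_a\otimes_\Q\Ql$. The second (Theorem~\ref{t:zeta}) says that the summand indexed by $(a,c)$ contributes to $Z(t)^{(-1)^{n-1}}$ a factor $Q_{a,c}^{\gamma_a/d_a}$, where $Q_{a,c}\in\Z[t]$ is the norm of a polynomial $P_{a,c}\in D_a[t]$ of degree $m'_a$ that is independent of $\ell$. The theorem refines a factorization of Kloosterman \cite{Kloosterman}, and accounts for the field $\Q(\sqrt5)$ observed for the quintic in \cite{CORV}. Goutet also assumes $p\ne2$ and $\psi\ne0$; we need neither assumption.

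The proof in \cite{Goutet} computes traces separately for three types of elements of $G$, and matches each with a sum evaluated by induction. It then analyses the stabilizers of $a$ and of $\Znx a$ in $\Sn$, and builds the simple modules by inducing twisted actions on cyclotomic fields. Here a single trace computation identifies $H\otimes\C$ with a space of monomials. We restrict these monomials to the finite sets
\[T_c=\{z\in\mu^n\mid z_1\cdots z_n=c\}/\text{diagonal}\qquad(c\in\mu).\]
This splits the space into simple modules, and $W_{a,c}$ is just the set of $D_a$-valued functions in one of them. Independence of $\ell$ comes from counting fixed points. We do not use the Deligne--Lusztig formula or the Katz--Messing theorem, on which \cite{Goutet} relies. We use instead smooth and proper base change and the topological Lefschetz formula.

The use of the sets $T_c$ is the step that we have not found in the literature. The other ideas are known. The reduction to the Fermat hypersurface is how Katz \cite[\S3]{Katz} finds the multiplicities of the characters of $A$. Over $\C$, Proposition~\ref{p:character} is a case of a formula of Ch\^enevert \cite[Corollary~2.5]{Chenevert}, who points out that it can be derived from the Lefschetz formula. The description of Fermat cohomology by monomials goes back to Pham, Dwork and Griffiths; see \cite[\S2]{Looijenga}, and \cite{Brunjes} and \cite[Example~8.4]{Stapledon} for the action of permutations. We prove what we need of these results. Finally, the formula of Proposition~\ref{p:P} is the classical one for an Artin $L$-function \cite{Serre}; it is used for the group $A$ in \cite{Nakagawa}.

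We compute the character of $H$ in \S\ref{s:prelim}, decompose $H$ over $\C$ in \S\ref{s:complex} and over $\Ql$ in \S\ref{s:rational}, and factor the zeta function in \S\ref{s:zeta}. Remark~\ref{r:dictionary} matches our modules with those of \cite{Goutet}.

\section{Preliminaries}\label{s:prelim}

All the geometry is in this section. We recall the general theorems that we use, then apply them to the Frobenius and to the elements of $G$.

\subsection{Lefschetz trace formulas}\label{ss:facts}

Write $\Lambda(f,X)$ for the alternating sum of the traces of an endomorphism $f$ on the cohomology of $X$. The prime $\ell$ is invertible on all schemes considered.

\begin{enumerate}
\item[(a)] Let $X\subset\PP^{n-1}$ be a smooth hypersurface over an algebraically closed field. The powers $1,h,\dots,h^{n-2}$ of the hyperplane class are nonzero, and the quotient of $H^*_{\mathrm{et}}(X,\Ql)$ by their span is concentrated in degree $n-2$. This quotient is the primitive cohomology. (Weak Lefschetz and Poincar\'e duality \cite[VI.7, VI.11]{Milne}.)
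\item[(b)] If $f$ is an endomorphism of such an $X$ whose graph is transversal to the diagonal, then $\Lambda(f,X)$ is the number of fixed points of $f$ \cite[VI.12.3]{Milne}.
\item[(c)] If $f$ is a diffeomorphism of finite order of a compact manifold $Y$, then $\Lambda(f,Y)$ is the Euler--Poincar\'e characteristic $\chi(Y^f)$ of the fixed locus \cite[\S5.3]{tomDieck}.
\item[(d)] If $\pi\colon\mathcal X\to S$ is smooth and proper, with $S$ noetherian, the sheaves $R^i\pi_*\Ql$ are lisse, and their stalks are the cohomology groups of the geometric fibres \cite[VI.2, VI.4.2]{Milne}. So if $S$ is connected, an $S$-automorphism of $\mathcal X$ has the same $\Lambda$ on all geometric fibres. On a complex fibre, $\Lambda$ can be computed in singular cohomology \cite[III.3.12]{Milne}.
\end{enumerate}

Let $\mathrm{Frob}$ be the $q$-power Frobenius endomorphism of $\overline X_\psi$, and $F$ the automorphism it induces on $H$. It commutes with $G$, because $\mu\subset\Fq$.

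\begin{lemma}\label{l:tau}
For $g\in G$ and $r\ge1$, the trace $\tau_r(g)=\tr(gF^r\mid H)$ is an integer independent of $\ell$.
\end{lemma}

\begin{proof}
The map $g\circ\mathrm{Frob}^r$ multiplies $h$ by $q^r$. Its differential is zero, so its graph is transversal to the diagonal. By (a) and (b), its number of fixed points is $1+q^r+\dots+q^{r(n-2)}+(-1)^n\tau_r(g)$.
\end{proof}

For $g=1$, this count gives the usual formula
\begin{equation}\label{e:zeta}
Z(t)=\frac{\det(1-tF\mid H)^{(-1)^{n-1}}}{(1-t)(1-qt)\cdots(1-q^{n-2}t)}.
\end{equation}

\subsection{Euler--Poincar\'e characteristic of a Fermat hypersurface}

Let $Y_\kappa\subset\PP^{\kappa-1}(\C)$ be defined by $y_1^n+\dots+y_\kappa^n=0$, so that $Y_0=Y_1=\varnothing$. For $\kappa\ge2$, forgetting the last coordinate gives a map $Y_\kappa\to\PP^{\kappa-2}(\C)$ which is bijective over $Y_{\kappa-1}$ and an $n$-sheeted covering elsewhere. Thus $\chi(Y_\kappa)=n(\kappa-1)+(1-n)\chi(Y_{\kappa-1})$, and hence
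\begin{equation}\label{e:euler}
\chi(Y_\kappa)=\kappa+\frac{(1-n)^\kappa-1}{n}\qquad(\kappa\ge0).
\end{equation}

\subsection{Character of $G$ acting on $H$}

Call a map $u\colon\C^n\to\C^n$ \emph{monomial} if $u(x)=(\zeta_ix_{\sigma(i)})_i$ with $\zeta_i\in\mu$ and $\sigma\in\Sn$. For each cycle $O$ of $\sigma$, including those of length one, put $\zeta_O=\prod_{i\in O}\zeta_i$. Let $\kappa(u)$ be the number of cycles with $\zeta_O=1$. The space $\ker(u-1)$ has a basis with one vector for each such cycle; the entries of this vector lie in $\mu$ on $O$ and vanish elsewhere.

\begin{proposition}\label{p:character}
If $g\in G$ is induced by the monomial map $u$, then
\[\tr(g\mid H)=\frac{(-1)^n}{n}\sum_{\lambda\in\mu}(1-n)^{\kappa(\lambda u)}.\]
\end{proposition}

\begin{proof}
The group $G$ acts on the hypersurface $\sum x_i^n=ns\prod x_i$ over the integral domain $\Z[\mu][s,1/(n\ell(1-s^n))]$. This family is smooth. Indeed, at a singular point of a fibre we would have $x_i^n=s\,x_1\cdots x_n$ for all $i$, so no $x_i$ would vanish, and multiplying these equations would give $s^n=1$. Both $\overline X_\psi$ and $Y_n$ are geometric fibres. By (a), (d) and (c),
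\begin{equation}\label{e:lefschetz}
n-1+(-1)^n\tr(g\mid H)=\Lambda(g,\overline X_\psi)=\Lambda(g,Y_n)=\chi(Y_n^g).
\end{equation}

The fixed locus of $g$ in $\PP^{n-1}(\C)$ is the disjoint union of the spaces $\Pi_\lambda=\PP(\ker(\lambda u-1))$, $\lambda\in\C^\times$. As $u$ is diagonalizable, $\sum_\lambda\chi(\Pi_\lambda)=n$. If $\lambda\notin\mu$, then $\lambda u$ multiplies the form $\sum x_i^n$ by $\lambda^n\neq1$, so $\Pi_\lambda\subset Y_n$. If $\lambda\in\mu$, then $\lambda u$ is monomial, and in the above basis of $\ker(\lambda u-1)$ the form reads $\sum_O\#O\cdot y_O^n$. In that case $\chi(\Pi_\lambda)=\kappa(\lambda u)$ and $\Pi_\lambda\cap Y_n\simeq Y_{\kappa(\lambda u)}$. So \eqref{e:euler} gives
\[\chi(Y_n^g)=n+\sum_{\lambda\in\mu}\frac{(1-n)^{\kappa(\lambda u)}-1}{n}
=n-1+\frac1n\sum_{\lambda\in\mu}(1-n)^{\kappa(\lambda u)}.\]
Comparing with \eqref{e:lefschetz} finishes the proof.
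\end{proof}

\section{Action of $G$ on $H\otimes\C$}\label{s:complex}

Choose an embedding $\iota\colon\Ql\to\C$ and put $H_\C=H\otimes_{\Ql}\C$. We realize $H_\C$ as a space of functions on a finite set, and decompose it by restricting these functions to the orbits of $G$.

\subsection{A model for the $\C[G]$-module $H_\C$}

Let $T=\mu^n/\text{diagonal}$, a $G$-stable subset of $\PP^{n-1}(\C)$. The monomials $x^b=\prod x_i^{b_i}$, $b\in B$, are the characters of the group $T$, so they are linearly independent functions on it. Let $\epsilon\colon G\to\Sn\to\{\pm1\}$ be the signature. We let $G$ act on functions on $T$, or on a $G$-stable subset of $T$, by $(g\varphi)(z)=\epsilon(g)\varphi(z^g)$. Thus, for $a=[b]$,
\[\zeta\cdot x^b=a(\zeta)\,x^b\quad(\zeta\in A),\qquad \sigma\cdot x^b=\epsilon(\sigma)\,x^{{}^\sigma b}\quad(\sigma\in\Sn).\]
Let $B^*$ be the set of $b\in B$ with no zero coordinate, and $E$ the complex span of the $x^b$, $b\in B^*$.

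\begin{proposition}\label{p:model}
The $\C[G]$-modules $H_\C$ and $E$ are isomorphic.
\end{proposition}

\begin{proof}
Let $E'$ be the space of functions on $\mu^n$ with basis all the $x^b$, $b\in(\Zn\setminus\{0\})^n$. A monomial map $u$ acts on $E'$ by pullback. It permutes the lines $\C x^b$, and fixes those for which $b$ is constant on each cycle of $\sigma$. Therefore
\[\tr(u^*\mid E')=\prod_O\bigl(\zeta_O+\zeta_O^2+\dots+\zeta_O^{n-1}\bigr)=(-1)^n\epsilon(\sigma)(1-n)^{\kappa(u)},\]
since a factor equals $n-1$ if $\zeta_O=1$ and $-1$ otherwise. The average of the pullbacks by the scalars $\lambda\in\mu$ projects $E'$ onto $E$. So if $u$ induces $g$, then $\tr(g\mid E)=\frac{\epsilon(\sigma)}n\sum_{\lambda\in\mu}\tr((\lambda u)^*\mid E')$. This equals $\tr(g\mid H)$ by Proposition~\ref{p:character}.
\end{proof}

\subsection{Decomposition into irreducible representations}

For $c\in\mu$, the subset $T_c\subset T$ defined by $z_1\cdots z_n=c$ is stable under $G$, and
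\begin{equation}\label{e:key}
x^{b+j}=c^j\,x^b\quad\text{on }T_c.
\end{equation}
Hence the line $L_{a,c}$ spanned by the restriction of $x^b$ to $T_c$ depends on $b$ only through $a=[b]$. Put
\[M_b=\bigoplus_{b'\in\Sn b}\C\,x^{b'},\qquad N_{a,c}=\bigoplus_{a'\in\Sn a}L_{a',c}.\]
Restriction to $T_c$ is a surjection of $\C[G]$-modules $M_b\to N_{a,c}$.

\begin{proposition}\label{p:split}
Let $a=[b]\in\hat A$. Each $N_{a,c}$ is a simple $\C[G]$-module of dimension $\gamma_a/d_a$, and
\[M_b\simeq\bigoplus_{c\in C_a}N_{a,c}.\]
Moreover, $N_{a,c}\simeq N_{a',c'}$ if and only if $a'\in\Sn a$ and $c^{n/d_a}=(c')^{n/d_a}$.
\end{proposition}

\begin{proof}
The group $A$ acts on the lines composing $N_{a,c}$ by the distinct characters $a'\in\Sn a$, and $\Sn$ permutes these lines transitively. So $N_{a,c}$ is simple, and its isomorphism class determines $\Sn a$. The fibres of $\Sn b\to\Sn a$ have $d_a$ elements, so $\dim N_{a,c}=\gamma_a/d_a$.

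By the definition of $d_a$, there is a $\sigma$ with ${}^\sigma b=b+n/d_a$. By \eqref{e:key}, it acts on the $a$-eigenline of $N_{a,c}$ by $\epsilon(\sigma)c^{n/d_a}$. So the isomorphism class also determines $c^{n/d_a}$.

The $N_{a,c}$ with $c\in C_a$ are thus $d_a$ pairwise non-isomorphic simple quotients of $M_b$. Their dimensions add up to $\gamma_a=\dim M_b$, so $M_b$ is isomorphic to their direct sum. For any $c'\in\mu$, the simple quotient $N_{a,c'}$ must be isomorphic to one of them, necessarily the one with $c^{n/d_a}=(c')^{n/d_a}$.
\end{proof}

\begin{theorem}\label{t:complex}
Each $m'_a$ is an integer, and
\[H_\C\simeq\bigoplus_{a\in\Sn\backslash\hat A}\ \bigoplus_{c\in C_a}N_{a,c}^{\oplus m'_a}.\]
\end{theorem}

\begin{proof}
By Proposition~\ref{p:model}, $H_\C\simeq\bigoplus_{b\in\Sn\backslash B^*}M_b$. A class $a=[b]$ has $m_a$ representatives in $B^*$, namely the $b+j$ with $-j\notin\{b_1,\dots,b_n\}$. So $m_a\gamma_a/d_a$ elements of $B^*$ lie over $\Sn a$. They fall into orbits of size $\gamma_a$, hence into $m'_a$ orbits. Apply Proposition~\ref{p:split} to each.
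\end{proof}

\section{Action of $G$ on $H$}\label{s:rational}

Since $N_{a,c}$ consists of functions, we obtain a rational form by imposing a condition on their values.

\subsection{The simple $\Q[G]$-modules and their endomorphism rings}

Define
\[W_{a,c}=\{\varphi\in N_{a,c}\mid \varphi(T_c)\subset D_a\}.\]
This is a $D_a[G]$-module, and its definition does not involve $\ell$.

\begin{proposition}\label{p:W}
We have $\dim_{D_a}W_{a,c}=\gamma_a/d_a$ and
\begin{equation}\label{e:WC}
W_{a,c}\otimes_\Q\C\simeq\bigoplus_{k\in\Znx/U_a}N_{ka,c},
\end{equation}
where $D_a$ acts on $N_{ka,c}$ through $\theta_k$. The $\Q[G]$-module $W_{a,c}$ is simple, with endomorphism ring~$D_a$.
\end{proposition}

\begin{proof}
As $N_{a,c}$ is spanned by $K$-valued functions, its $K$-valued elements make up a $K$-form $N^K_{a,c}$ of it. The map $\varphi\mapsto\theta_k\circ\varphi$ commutes with $G$ and sends $x^b$ to $x^{kb}$. It is therefore a semilinear bijection $N^K_{a,c}\to N^K_{ka,c}$. In particular, $U_a=\mathrm{Gal}(K/D_a)$ acts semilinearly on $N^K_{a,c}$, with invariants $W_{a,c}$. By Galois descent, a $D_a$-basis of $W_{a,c}$ is a $K$-basis of $N^K_{a,c}$. For every $k$, its image under $\theta_k$ is then a $\C$-basis of $N_{ka,c}$, that is, $W_{a,c}\otimes_{D_a,\theta_k}\C\simeq N_{ka,c}$. Summing over the embeddings of $D_a$ in $\C$ gives \eqref{e:WC}.

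The summands in \eqref{e:WC} are simple and pairwise non-isomorphic, by Proposition~\ref{p:split} and the definition of $U_a$. So $\End_{\Q[G]}(W_{a,c})$ has dimension $[D_a:\Q]$ over $\Q$. It contains $D_a$, hence equals $D_a$. A semisimple module whose endomorphism ring is a field is simple.
\end{proof}

\subsection{Isotypic decomposition}

Put $V_{a,c}=\Hom_{\Q[G]}(W_{a,c},H)$.

\begin{theorem}\label{t:isotypic}
The simple $\Q[G]$-modules $W_{a,c}$, $(a,c)\in I$, are pairwise non-isomorphic. Each $V_{a,c}$ is free of rank $m'_a$ over $D_a\otimes_\Q\Ql$, and evaluation is an isomorphism of $\Ql[G]$-modules
\[\bigoplus_{(a,c)\in I}W_{a,c}\otimes_{D_a}V_{a,c}\xrightarrow{\ \sim\ }H.\]
\end{theorem}

\begin{proof}
As $(a,c)$ runs over $I$, the right-hand sides of \eqref{e:WC} list each of the pairwise non-isomorphic simple modules of Theorem~\ref{t:complex} exactly once. This proves the first assertion. Since $m'_{ka}=m'_a$, it also shows that the $\Ql[G]$-modules $H$ and $\bigoplus_I(W_{a,c}\otimes_\Q\Ql)^{\oplus m'_a}$ have the same character, so they are isomorphic. Schur's lemma now identifies $V_{a,c}$ with $(D_a\otimes_\Q\Ql)^{\oplus m'_a}$, and $W_{a,c}\otimes_{D_a}V_{a,c}$ with the summand indexed by $(a,c)$.
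\end{proof}

\begin{remark}\label{r:dictionary}
We check that these are the modules of \cite[\S\S5.4--5.5]{Goutet}; nothing below depends on this. Let $n_a$ be the order of $a$, put $f_a=n/n_a$, and choose the representative $b$ with all $b_i$ divisible by $f_a$. For $\sigma$ in the stabilizer $S_{\bar a}$ of the set $\Znx a$, write $b_{\sigma(i)}=v_\sigma b_i+u_\sigma f_a$, with $u_\sigma$ and $v_\sigma$ taken modulo $n_a$. Given $\omega\in\mu_{n_a}$, Goutet's module $W'$ is induced from $\Q(\mu_{n_a})$, on which $\zeta\sigma\in A\rtimes S_{\bar a}$ acts as $a(\zeta)\epsilon(\sigma)\omega^{u_\sigma}\theta_{v_\sigma}$.

Choose $c$ with $\omega=c^{-f_a}$. If ${}^\sigma b=b+j$, then $v_\sigma=1$ and $u_\sigma f_a=-j$, so $\zeta\sigma$ acts by the scalar $a(\zeta)\epsilon(\sigma)c^j$, just as on $L_{a,c}$. Now $N_{a,c}$ is induced from the representation $L_{a,c}$ of the stabilizer of $a$ in $G$. It therefore occurs in $W'\otimes\C$, and so $W_{a,c}$ embeds in $W'$. Both have as dimension over $\Q$ the size of the orbit of $a$ under $\Znx\times\Sn$, so $W_{a,c}\simeq W'$. The two actions of $D_a$ agree, since both are given by the inclusion $D_a\subset\C$ on the $a$-eigenline of the complexification. Goutet's index $\eta=\omega^{n_a/d_a}$ is our $c^{-n/d_a}$.
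\end{remark}

\section{Consequence for the zeta function}\label{s:zeta}

It remains to compute the characteristic polynomial of $F$ on each summand of Theorem~\ref{t:isotypic}.

\subsection{Action of the Frobenius and independence of $\ell$}

Since $F$ commutes with $G$, it acts on $V_{a,c}$ by the $D_a\otimes\Ql$-linear automorphism $v\mapsto F\circ v$. Put
\[P_{a,c}(t)=\det\nolimits_{D_a\otimes\Ql}(1-tF\mid V_{a,c}),\]
a polynomial of degree $m'_a$. Let $\xi(g)\in D_a$ be the trace of $g$ on the $D_a$-vector space $W_{a,c}$.

\begin{proposition}\label{p:P}
We have
\[P_{a,c}(t)=\exp\Bigl(-\sum_{r\ge1}s_r\frac{t^r}{r}\Bigr),\qquad\text{where}\quad
s_r=\frac1{\#G}\sum_{g\in G}\xi(g^{-1})\,\tau_r(g).\]
In particular, $P_{a,c}$ lies in $D_a[t]$ and is independent of $\ell$.
\end{proposition}

\begin{proof}
The second assertion follows from the first and Lemma~\ref{l:tau}. For the first, we must show that the $D_a\otimes\Ql$-linear trace of $F^r$ on $V_{a,c}$ is $s_r$. It suffices to check this after applying each homomorphism $\theta_k\otimes\iota\colon D_a\otimes\Ql\to\C$, as their kernels have zero intersection. By \eqref{e:WC}, this extension of scalars turns $V_{a,c}$ into $\Hom_{\C[G]}(N_{ka,c},H_\C)$. That space is the image of the projector $\frac1{\#G}\sum_g g$ on $N_{ka,c}^\vee\otimes H_\C$. The character of $N_{ka,c}$ is $\theta_k\circ\xi$, so the trace of $F^r$ on this image is $\frac1{\#G}\sum_g\theta_k(\xi(g^{-1}))\,\tau_r(g)=\theta_k(s_r)$.
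\end{proof}

\subsection{Factorization of the zeta function}

\begin{theorem}\label{t:zeta}
For $(a,c)\in I$, the polynomial
\[Q_{a,c}=\mathrm N_{D_a/\Q}(P_{a,c})=\prod_{k\in\Znx/U_a}\theta_k(P_{a,c})\]
lies in $\Z[t]$ and is independent of $\ell$. Over $D_a$, it is a product of $[D_a:\Q]$ conjugate polynomials of degree $m'_a$, each independent of $\ell$. The determinant of $1-tF$ on the $W_{a,c}$-isotypic component of $H$ is $Q_{a,c}^{\gamma_a/d_a}$, and
\[Z(t)=\frac{\Bigl(\prod_{(a,c)\in I}Q_{a,c}(t)^{\gamma_a/d_a}\Bigr)^{(-1)^{n-1}}}{(1-t)(1-qt)\cdots(1-q^{n-2}t)}.\]
\end{theorem}

\begin{proof}
On $W_{a,c}\otimes_{D_a}V_{a,c}$ the Frobenius acts as $1\otimes F$, so a $D_a$-basis of $W_{a,c}$ splits this space into $\gamma_a/d_a$ copies of $V_{a,c}$. On each copy, the $\Ql$-linear determinant of $1-tF$ is the norm of the $D_a\otimes\Ql$-linear one, so it equals $Q_{a,c}$. With Theorem~\ref{t:isotypic}, Proposition~\ref{p:P} and \eqref{e:zeta}, this proves everything except that the rational polynomial $Q_{a,c}$ has integer coefficients. The Euler product gives $Z(t)\in1+t\Z[[t]]$, so $\det(1-tF\mid H)\in1+t\Z[t]$ by \eqref{e:zeta}. Its factor $Q_{a,c}\in1+t\Q[t]$ then lies in $\Z[t]$ by Gauss's lemma.
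\end{proof}

\subsection{Examples}

\begin{example}[$n=4$]
The orbits of $\mathfrak S_4$ on $B^*$ are those of $(1,1,1,1)$, $(2,2,2,2)$, $(3,3,3,3)$, $(1,2,2,3)$ and $(1,1,3,3)$, and every $D_a$ is $\Q$. The first three lie over $a=0$ and give one factor of degree $3$. The fourth gives a linear factor with exponent $12$. For the last, $\gamma_a=6$ and $d_a=2$. Restriction to $T_1$ and $T_{\sqrt{-1}}$ splits $M_b$ into two simple modules of dimension $3$, which give two linear factors, each with exponent $3$.
\end{example}

\begin{example}[$n=5$]
The classes with $m_a\ne0$ are represented by $0$, $[0,0,0,1,4]$ and $[0,0,1,1,3]$. They have $d_a=1$, and $\gamma_a=1$, $20$ and $30$ respectively. The first has $m_a=4$ and $D_a=\Q$. The other two have $m_a=2$ and $U_a=\{\pm1\}$. So the numerator of $Z(t)$ has the form $Q_0Q_1^{20}Q_2^{30}$ with three quartic polynomials, of which $Q_1$ and $Q_2$ are norms of quadratic polynomials over $\Q(\sqrt5)$.
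\end{example}

\end{document}
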